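\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\title[Pinched Veronese algebras]{Pinched Veronese algebras: sharp bounds for quadratic generation and Koszulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
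Let $\PV(n,d,s)$ be the algebra generated by the monomials of degree $d$ in $n+1$ variables that involve at most $s$ of them. Colarte-G\'omez, Mir\'o-Roig and Nicklasson showed that it is quadratic for $n\le 2s-2$. For every $s\ge3$ we extend this to $n\le 3s-3$, and we show that the new bound is optimal whenever $d>\max\{2s,9\}$. We also prove that $\PV(n,d,s)$ is G-quadratic for $n\le 3s-O(\sqrt s)$, and that it is Koszul if and only if it is quadratic for $n\le 4s-O(\sqrt s)$. This determines all Koszul pinched Veronese algebras with $s\ge16000$ and $d\ge s+12$, over any field.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{pinched Veronese algebra} $\PV(n,d,s)$ is the subalgebra of $R=\kk[x_0,\dots,x_n]$ generated by those monomials of degree $d$ that involve no more than $s$ variables. It is the coordinate ring of a monomial projection of the Veronese variety. The Veronese algebra itself is G-quadratic, hence Koszul, hence quadratic, but its projections may lose all three properties. Conca, De Negri and Rossi \cite[Question 2.16]{CDR} asked for which parameters $\PV(n,d,s)$ is quadratic or Koszul. (Their first parameter is the number of variables; we follow the indexing of \cite{CMN}.)

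The case $\PV(2,3,2)$ is already delicate. It is Koszul \cite{C,CC}, yet it has no quadratic Gr\"obner basis in the toric coordinates \cite{CDR} and no Koszul filtration \cite{B}. Other algebras obtained by deleting one monomial were treated by Tancer \cite{T} and Vu \cite{V}. It follows from \cite[Corollary 6.10]{CHTV} that $\PV(n,s+1,s)$ is Koszul for all $n$ when $s\ge3$. For arbitrary $d$, the closest earlier result is due to Colarte-G\'omez, Mir\'o-Roig and Nicklasson \cite[Theorem 3.10]{CMN}: the algebra $\PV(n,d,s)$ is quadratic if $s\ge\lceil\frac{n+2}{2}\rceil$, that is, if $n\le2s-2$. They asked whether this condition is necessary, up to sporadic exceptions, when $d>s>1$ \cite[Section 5]{CMN}.

We show that the threshold lies near $3s$ rather than $2s$. For every $s\ge3$ and every $d$,
\[
\PV(n,d,s)\ \text{is quadratic whenever}\ n\le 3s-3
\]
(Theorem \ref{thm:main}). The converse holds as soon as $d>2s$, or $d>9$ if $s=3$. Moreover, we determine all quadratic algebras with $d\ge s+12$ (Theorem \ref{thm:classification}).

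For the Koszul property, put $q=\lceil\sqrt{n+1}\,\rceil$. We prove that $\PV(n,d,s)$ is G-quadratic if $n+1<3s-12q$ (Theorem \ref{thm:GB}), and that quadratic implies Koszul if $n+1<4s-72q$ (Theorem \ref{thm:Koszul}). Consequently, for $s\ge16000$ and $d\ge s+12$,
\[
\text{Koszul}\iff\text{quadratic}\iff n\le3s-3,\ \text{or}\ n=3s-2\ \text{and}\ d\le2s
\]
(Corollary \ref{cor:final}). This answers the question of \cite{CDR} in that range. The proofs rest on two tools. One is a quadratic Gr\"obner basis of the Veronese algebra in which the factors of a standard monomial have nearly disjoint supports of nearly equal size (Proposition \ref{prop:cost}). The other is a Koszulness criterion that allows cubic elements in a Gr\"obner basis (Proposition \ref{prop:criterion}).

Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:gen} deals with the generators of the defining ideal, and Section \ref{sec:koszul} with Gr\"obner bases and Koszulness. Section \ref{sec:open} records what we leave open, in particular the sharp Koszul range for small $s$.

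\section{Notation and preliminaries}\label{sec:prelim}

The field $\kk$ is arbitrary and $n,d,s\ge2$. We identify monomials with exponent vectors. For a finite set $E$, a vector $\lambda\in\NN^E$ and a subset $T\subseteq E$, we call $\lambda(T)=\sum_{i\in T}\lambda_i$ the \emph{weight} of $T$. We put $|\lambda|=\lambda(E)$ and $\sigma(\lambda)=|\supp(\lambda)|$. An \emph{atom} is a vector $a$ with $|a|=d$ and $\sigma(a)\le s$.

Let $\cM_{n,d}=\{a\in\NN^{n+1}:|a|=d\}$. For $\Omega\subseteq\cM_{n,d}$ we write $\kk[\Omega]=S/I$, where $S=\kk[w_a:a\in\Omega]$ and $w_a\mapsto x^a$. Unless we say otherwise, $\Omega$ is the set of atoms, so that $\kk[\Omega]=\PV(n,d,s)$.

A \emph{factorization} of $\lambda$ is a multiset of elements of $\Omega$ with sum $\lambda$. We join two factorizations if they have a member in common, and speak of the \emph{components} of the resulting graph. All factorizations of $\lambda$ containing a given element lie in one component. We write $a\sim b$ if $a$ and $b$ determine the same component. A \emph{pair} is a multiset of cardinality two, so its members may be equal. The following standard fact is a restatement of \cite[Proposition 3.3]{CMN}.

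\begin{proposition}\label{prop:fiber}
Let $|\lambda|=kd$ with $k\ge3$. The ideal $I$ has a minimal generator of multidegree $\lambda$ if and only if the factorizations of $\lambda$ form at least two components.
\end{proposition}

Adding or deleting zero coordinates does not affect factorizations into atoms. In particular, if $\PV(n,d,s)$ is not quadratic, then neither is $\PV(n+1,d,s)$.

A connected graded algebra $A$, not necessarily commutative, is \emph{Koszul} if $\Tor^A_i(\kk,\kk)_j=0$ for $i\ne j$. A commutative one is \emph{G-quadratic} if its defining ideal has a quadratic Gr\"obner basis for some coordinates and term order. We use three classical results.

\begin{proposition}\label{prop:quoted}
\begin{enumerate}[(i)]
\item A quadratic algebra $A$ is Koszul if and only if its quadratic dual $A^!$ is Koszul \cite[Chapter 2]{PP}.
\item A polynomial ring modulo quadratic monomials is Koszul \cite{F}.
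\item A connected graded bialgebra over a field is free, as a left or right module, over each graded sub-bialgebra \cite[Theorem 4.4]{MM}.
\end{enumerate}
\end{proposition}

\section{Generators of pinched Veronese algebras}\label{sec:gen}

\subsection{A bound for the degrees of the generators}
We put $r=s-1$ throughout this section.

\begin{definition}
A vector $\lambda\in\NN^E$ is \emph{tight of length $k$} if $|E|=kr+1$ and $|\lambda|=kd$. Zero entries are allowed. A \emph{leaf} $(T,p)$ of $\lambda$ consists of an $r$-subset $T\subset E$ and an index $p\in E\setminus T$ such that
\[
\lambda(T)\le d\le\lambda(T)+\lambda_p .
\]
It \emph{involves} the indices in $T\cup\{p\}$. Its atom $a$ agrees with $\lambda$ on $T$, has $a_p=d-\lambda(T)$, and vanishes elsewhere. Its \emph{residue} is $\lambda-a$ restricted to $E\setminus T$, which is tight of length $k-1$.
\end{definition}

Part (i) of the next lemma extends the alternating distribution used in \cite[Proposition 3.5]{CMN}.

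\begin{lemma}\label{lem:leaves}
Let $\lambda\in\NN^E$ be tight of length $k\ge2$.
\begin{enumerate}[(i)]
\item If $\lambda_p$ is a largest entry, there are leaves $(T_1,p)$ and $(T_2,p)$ with $T_1\cap T_2=\emptyset$.
\item If $B\subseteq E$ has an $r$-subset of weight at most $d$ and an $(r+1)$-subset of weight at least $d$, then some leaf involves only indices of $B$.
\item Let $i\ne p$ and $B=E\setminus\{i,p\}$. Suppose that some entry indexed by $B$ is at least $\lambda_i$, and some is at most $\lambda_i$. Then there is a leaf $(T,p')$ with $T\subseteq B$ and $p'\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) List the entries outside $p$ as $v_1\le\dots\le v_{kr}$. For $1\le h\le k$, let $T_h$ index $v_h,v_{h+k},\dots,v_{h+(r-1)k}$, and put $t_h=\lambda(T_h)$. Then $t_1\le\dots\le t_k\le t_1+\lambda_p$. The $k$ numbers $t_2,\dots,t_k,t_1+\lambda_p$ add up to $kd$, so $t_2\le d\le t_1+\lambda_p$. Hence $(T_1,p)$ and $(T_2,p)$ are leaves.

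(ii) List the entries of $B$ as $v_1\le v_2\le\cdots$, and take the least $h$ with $v_h+\dots+v_{h+r}\ge d$. Then $v_h+\dots+v_{h+r-1}\le d$, by hypothesis if $h=1$ and by minimality otherwise.

(iii) List the entries outside $p$ as in (i), in such a way that $i$ does not come first. The smallest entry of $B$ is $v_1$. For $2\le h\le r$, the $h$-th smallest is at most $v_{h+1}\le v_{1+(h-1)k}$. So $B$ has an $r$-subset of weight at most $t_1$, and $t_1\le d$ because $t_1\le\dots\le t_k$ have sum at most $kd$. By (ii), we may assume that no $(r+1)$-subset of $B$ has weight at least $d$. Then all $r$-subsets of $B$ have weight at most $d$.

A largest entry of $\lambda$ occurs at an index other than $i$, so (i) provides a leaf that does not involve $i$. Its $r+1$ indices have weight at least $d$, so one of them is $p$. If $T$ consists of the others, then $(T,p)$ is a leaf.
\end{proof}

By (i) and induction on the length, every tight vector has a factorization, and the atom of every leaf occurs in one. We apply the symbol $\sim$ to leaves through their atoms.

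\begin{remark}\label{rem:step}
Let $\lambda$ be tight of length $k\ge3$, and let $(T,p)$ be a leaf with residue $\mu$. The atom of any leaf $(T',p')$ of $\mu$ occurs in a factorization of $\lambda$ together with that of $(T,p)$. If $p\notin T'$, then $(T',p')$ is also a leaf of $\lambda$, with the same atom. Therefore, whenever $\mu_{p'}$ is a largest entry of $\mu$, Lemma \ref{lem:leaves}(i) gives a leaf $(T',p')\sim(T,p)$ of $\lambda$ with $T'\cap(T\cup\{p\})=\emptyset$.
\end{remark}

\begin{proposition}\label{prop:connected}
Let $k\ge3$ and $(k,s)\ne(3,2)$. If $|\lambda|=kd$ and $\sigma(\lambda)\le k(s-1)+1$, then the factorizations of $\lambda$ form a single component.
\end{proposition}

\begin{proof}
After adding or deleting zero coordinates, $\lambda\in\NN^E$ is tight of length $k$. The hypothesis on $(k,s)$ means that
\begin{equation}\label{eq:room}
(k-1)r-1\ge r+1 .
\end{equation}
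Choose distinct indices $p_1,p_2,z$ carrying the largest, the second largest and the smallest entry of $\lambda$.

\smallskip
\noindent\underline{Step 1:} \emph{every component contains a factorization with the atom of a leaf.}
We pass to a forest, as is done in bin packing with splittable items \cite{CGMV,ES}. In the given component, choose a factorization $a_1,\dots,a_k$ with $\sum\sigma(a_h)$ minimal. Consider the bipartite graph on these $k$ atoms and the set $E$, in which each atom is joined to its support. No cycle misses an atom. Otherwise, alternately adding and subtracting a suitable constant along it would lower $\sum\sigma(a_h)$ and leave an atom unchanged.

Suppose that a cycle passes through all $k$ atoms. Let $b_i$ be the smallest entry on its edges, and write the cycle as $b,i,a,h,c,\dots$, where $b,a,c$ are atoms and $i,h\in E$. With $e_i$ denoting a unit vector, replace $a$ by $a+b_i(e_i-e_h)$ and $b$ by $b-b_i(e_i-e_h)$. Neither support grows in size, and $c$ is unchanged. The new factorization is therefore minimal in the same component. It has the cycle $b,h,c,\dots$, which misses $a$. This contradiction shows that the graph is a forest.

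The forest has $ks+1$ vertices. As long as some atom has fewer than $s$ neighbours, there are fewer than $ks$ edges, and we can join that atom to an index in another tree. We end with a tree in which every atom has $s$ neighbours. Root it at an index, and take an atom $a$ farthest from the root, with parent $p$ and set of children $T$. No other atom meets $T$, so $(T,p)$ is a leaf with atom $a$.

\smallskip
\noindent\underline{Step 2:} \emph{every leaf is equivalent to a leaf $(T,p_1)$ with $p_2\notin T$.}
If a leaf involves both $p_1$ and $p_2$, Remark \ref{rem:step} gives an equivalent leaf involving at most one of them.

Suppose that $(T,p)$ involves neither. By \eqref{eq:room}, the set $E\setminus(T\cup\{p,p_2\})$ contains $p_1$ and another index, so Lemma \ref{lem:leaves}(iii) applies to the residue with $i=p_2$. We obtain a leaf $(T',p')$ of the residue which does not involve $p_2$ and has $p\notin T'$. If $p_1\notin T'$, we may replace $p'$ by $p_1$.

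Thus we may assume that $(T,p)$ involves exactly one of $p_1,p_2$. If it involves $p_2$, Remark \ref{rem:step} with $p'=p_1$ gives the required leaf. If $p_1\in T$, the same remark with $p'=p_2$ reduces us to that case. If $p=p_1$, there is nothing to do.

\smallskip
\noindent\underline{Step 3:} \emph{an exchange rule.}
Let $(T,p_1)$ and $(T^*,p_1)$ be leaves, where $T^*$ arises from $T$ by replacing $j$ with $i\notin T$, and $\lambda_i\ge\lambda_j$. Suppose that $B=E\setminus(T\cup\{i,p_1\})$ contains $p_2$ and an index with entry at most $\lambda_i$. We claim that $(T,p_1)\sim(T^*,p_1)$.

Let $\mu$ and $\mu^*$ be the residues. Lemma \ref{lem:leaves}(iii) gives a leaf $(T',p')$ of $\mu$ with $T'\subseteq B$ and $p'\in B\cup\{p_1\}$. The residues agree on $B$, and $\mu^*_{p_1}\ge\mu_{p_1}$. So $(T',p')$ is a leaf of $\mu^*$ with the same atom, and the claim follows.

\smallskip
Let $\cF$ be the family of $r$-subsets of $E\setminus\{p_1,p_2,z\}$ with weight in the interval $[d-\lambda_{p_1},d]$.

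\smallskip
\noindent\underline{Step 4:} \emph{every leaf is equivalent to a leaf $(T',p_1)$ with $T'\in\cF$.}
By Step 2, we need only treat leaves $(T,p_1)$ with $p_2\notin T$ and $z\in T$. Let $\mu$ be the residue and $B=E\setminus(T\cup\{p_1,p_2\})$. Then $|B|\ge r+1$ by \eqref{eq:room}. Let $i$ index the second smallest entry of $B$. If $\lambda(T)+\lambda_i-\lambda_z\le d$, we replace $z$ by $i$ using Step 3.

Otherwise $\lambda(T)+\lambda_i>d$. Hence $(T,p_2)$ is a leaf, and
\begin{equation}\label{eq:big}
\mu_{p_1}+\lambda_i>\lambda_{p_1}\ge\lambda_{p_2}.
\end{equation}
Let $T'$ index the $r$ largest entries of $B$.

Assume first that $\lambda(T')>d$. The $r$ smallest entries of $B$ have sum at most $d$, since $B\cup\{p_2\}$ has $(k-1)r$ elements and weight at most $(k-1)d$. By Lemma \ref{lem:leaves}(ii) there is a leaf inside $B$. It is a leaf of the residues of both $(T,p_1)$ and $(T,p_2)$, so these two are equivalent. We conclude by applying Remark \ref{rem:step} to $(T,p_2)$ with $p'=p_1$.

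Assume now that $\lambda(T')\le d$. Divide $E\setminus T$ into $k-1$ parts: the set $T'\cup\{p_1\}$, the index $p_2$ together with the $r-1$ smallest entries of $B$, and $k-3$ further $r$-subsets of $B$. Every entry of $T'$ is at least $\lambda_i$, so by \eqref{eq:big} the first part has the largest $\mu$-weight. This weight is therefore at least $d$. So $(T',p_1)$ is a leaf of $\mu$, and $T'\in\cF$.

\smallskip
\noindent\underline{Step 5:} \emph{the leaves $(T,p_1)$ with $T\in\cF$ are all equivalent.}
Let $T\ne T'$ belong to $\cF$, and consider the numbers $\lambda(T)-\lambda_j+\lambda_i$ with $j\in T\setminus T'$ and $i\in T'\setminus T$. Their average along a bijection between these two sets lies between $\lambda(T)$ and $\lambda(T')$. Hence one of them is at most $d$, and one is at least $d-\lambda_{p_1}$. Changing only $i$, or only $j$, changes the number by at most $\lambda_{p_1}$. So one of the numbers lies in $[d-\lambda_{p_1},d]$, and a single exchange inside $\cF$ brings $T$ closer to $T'$. Step 3 applies to this exchange or to its reverse, because neither $p_2$ nor $z$ is involved. Induction on $|T\setminus T'|$ finishes the proof.
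\end{proof}

\begin{theorem}\label{thm:main}
Let $s\ge3$. The defining ideal of $\PV(n,d,s)$ is generated in degrees at most $\max\{2,\lfloor\frac{n-1}{s-1}\rfloor\}$. In particular, $\PV(n,d,s)$ is quadratic for every $d$ when $n\le3s-3$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:fiber} and \ref{prop:connected}, a minimal generator of degree $k\ge3$ requires $n+1\ge k(s-1)+2$.
\end{proof}

\begin{remark}
For $n\le2s-2$, \cite[Theorem 3.10]{CMN} applies to every subset of $\cM_{n,d}$ containing the atoms. That form of the statement does not extend further. Let $n=2s-1$ and $d>2s$, and add $m=(d-2s+1,1,\dots,1)$ to the atoms. The vector $3m$ is a sum of atoms, since $2s\le3r+1$. The vector $2m$ is not: the two supports would be disjoint, and one summand would have degree $2s$. So $\{m,m,m\}$ is a component by itself, and the ideal has a minimal cubic generator.
\end{remark}

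\subsection{Sharpness of the bound}
Put $d_3=9$, and $d_s=2s$ for $s\ge4$.

\begin{proposition}\label{prop:border}
For $s\ge3$, the algebra $\PV(3s-2,d,s)$ is quadratic if and only if $d\le d_s$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:connected}, we need only consider vectors $\lambda\in\NN^E$ with $|E|=3s-1$, $|\lambda|=3d$ and no zero entry. Call an $s$-subset $F\subset E$ \emph{exact} if $\lambda(F)=d$, and identify it with the atom $\lambda|_F$. The restriction of $\lambda$ to $E\setminus F$ is tight of length $2$, so $F$ occurs in a factorization. Conversely, the sizes of the three supports in a factorization add up to at most $3s$. Either the supports are disjoint, of sizes $s,s,s-1$, or they all have size $s$ and only two of them meet. So every factorization contains an exact set.

Let $d\le d_s$. We prove that $F\sim F'$ for distinct exact sets, by induction on the common size of $D=F\setminus F'$ and $D'=F'\setminus F$. If $|D|\ge2$ and the same value occurs as an entry in both $D$ and $D'$, exchanging the two indices gives an exact set closer to each of $F,F'$. So we may assume that $|D|=1$, or that $D$ and $D'$ have no value in common.

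Put $t=|F\cap F'|$ and $\varepsilon=\lambda(F\cap F')\ge t$. If $t=0$, then $F$ and $F'$ lie in one factorization. Otherwise $B=E\setminus(F\cup F')$ has $r+t\ge s$ elements and weight $d+\varepsilon$. A leaf inside $B$ occurs in factorizations with each of $F$ and $F'$, so it suffices to check the two conditions of Lemma \ref{lem:leaves}(ii).

Suppose that the $s$ largest entries of $B$ have sum less than $d$. The other $t-1$ then have sum greater than $\varepsilon\ge t$. One of them is at least $2$, so $d>2s$. If $s=3$, then $t=2$ and this entry is at least $3$, so $d>9$. This contradicts $d\le d_s$.

Suppose that the $r$ smallest entries of $B$ have sum greater than $d$. The other $t$ are then at least $2$ each, and have sum less than $\varepsilon<d$. In particular $t\ne r$, so $|D|\ge2$. Hence one of $D,D'$ has no entry equal to $1$, and $d-\varepsilon\ge2(s-t)$. Together with $\varepsilon>2t$, this gives $d>2s$. If $s=3$, then $t=1$ and $d+1\le2(\varepsilon-1)\le2(d-5)$, so $d\ge11$. Again this contradicts $d\le d_s$.

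Now let $d>d_s$, and take
\[
\lambda=\begin{cases}
(d-2,\,d-2,\,d-7,\,3,3,3,1,1)&\text{if } s=3,\\[2pt]
(d-s+1,\,d-s+1,\,d-2s+1,\,\underbrace{2,\dots,2}_{s+1},\underbrace{1,\dots,1}_{2s-5})&\text{if } s\ge4 .
\end{cases}
\]
Any $s$ entries other than $\lambda_0,\lambda_1$ have sum at most $d-1$. So the support of each atom in a factorization meets $\{0,1\}$. Since the other $3s-3$ indices must be covered, each support meets $\{0,1\}$ exactly once. Thus one of $\lambda_0,\lambda_1$ lies in a single atom, while the other is split between two. Any one atom of the factorization shows which entry is split, so this is constant on components. Both possibilities occur, because each of $\lambda_0,\lambda_1$ forms an exact set with $s-1$ entries equal to $1$.
\end{proof}

The next example is a padded instance of $3$-partition, like those in the hardness proof of \cite[Theorem 1]{ES}.

\begin{proposition}\label{prop:partition}
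If $s\ge3$, $n\ge3s-1$ and $d\ge s+12$, then $\PV(n,d,s)$ is not quadratic.
\end{proposition}

\begin{proof}
Put $j=d-s$. We need a multiset of nine positive integers, no two of which add up to $j$, with two different divisions into triples of sum $j$. For $j=14$, use
\[
(2,6,6),\ (3,4,7),\ (4,5,5)\qquad\text{and}\qquad(2,5,7),\ (3,5,6),\ (4,4,6).
\]
For the other $j\ge12$, choose $x<y<z<j/2$ with sum $j$, none of them twice another. We can take $(3,4,5)$, $(2,5,6)$, or one of $(m-1,m,m+1)$, $(m-1,m,m+2)$, $(m-1,m+1,m+2)$ with $m\ge5$. The first division consists of the triples $(u,u,j-2u)$ for $u=x,y,z$. The second consists of $(x,y,z)$ twice and $(j-2x,j-2y,j-2z)$.

Let $\lambda$ consist of the nine integers, each increased by $1$, and $3s-9$ ones. Its factorizations are the partitions of the $3s$ indices into three $s$-sets of weight $d$. Each part contains at least three, hence exactly three, of the nine special indices. If two factorizations share a part, then every other triple of the first has two indices in common with a triple of the second, and so has the same values. Hence the division of the nine values is constant on components. Both divisions occur, so Proposition \ref{prop:fiber} applies.
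\end{proof}

Theorem \ref{thm:main} and the last two propositions give the following classification.

\begin{theorem}\label{thm:classification}
Let $s\ge3$.
\begin{enumerate}[(i)]
\item If $d>d_s$, then $\PV(n,d,s)$ is quadratic if and only if $n\le3s-3$.
\item If $s+12\le d\le d_s$, then $\PV(n,d,s)$ is quadratic if and only if $n\le3s-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis $s\ge3$ in Theorem \ref{thm:main} is necessary. For $s=2$ and $d\ge5$, the vector $(1,2,d+1,2d-4)$ has exactly two factorizations, one for each way of matching the two small entries with the two large ones. They have no atom in common. By \cite[Theorem 3.10]{CMN}, it follows that for $d\ge5$ the algebra $\PV(n,d,2)$ is quadratic exactly when $n\le2$.
\end{remark}

\section{Koszulness of pinched Veronese algebras}\label{sec:koszul}

\subsection{A balanced Gr\"obner basis}
For a finite set $X$, let $P_X=\{a\in\NN^X:|a|\le d\}$, and call $a\in P_X$ \emph{full} if $|a|=d$. A \emph{cost} is a map $\omega$ from $P_X$ to some $\mathbb R^t$, ordered lexicographically. A pair $\{a,b\}$ is \emph{optimal} if it minimizes $\omega(a)+\omega(b)$ among the pairs in $P_X$ with the same sum. A multiset is \emph{pairwise optimal} if all its pairs are optimal.

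Our construction combines two familiar devices: cutting a sorted word into consecutive pieces, as for Veronese algebras \cite{ERT}, and matching factors in opposite orders, as for Segre and toric fiber products \cite{Su}. We apply them to one block of variables at a time, so that the vector with the smaller support receives the piece with the larger support.

\begin{proposition}\label{prop:cost}
Let $X$ be a disjoint union of $m$ blocks, each with at most $q$ elements. There is a cost on $P_X$ such that:
\begin{enumerate}[(i)]
\item a pairwise optimal multiset is determined by its cardinality and its sum;
\item every optimal pair $\{a,b\}$ has $|\supp(a)\cap\supp(b)|\le m$;
\item if $\{a,b\}$ is optimal and neither member is full, then $\big||a|-|b|\big|\le m$ and $|\sigma(a)-\sigma(b)|\le q$;
\item if $\{a,b\}$ is optimal and $a$ is full, then $|\sigma(a)-\sigma(b)|+d-|b|\le2q+m$.
\end{enumerate}
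\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $X=X'\sqcup Y$, where the last block $Y$ is identified with a subset of $\{1,\dots,q\}$. Write $a=(a',a'')$ accordingly, and let $\omega'$ be the cost on $P_{X'}$. Choose injective maps $f:P_{X'}\to(0,1)$ and $g:P_Y\to(0,1)$, each of which takes larger values on vectors with larger $\sigma$. Put
\[
\ell(a'')=\sum_{y\in Y}y\,a''_y,\qquad
\kappa(a)=\begin{cases}|a''|^2-f(a')&\text{if $a$ is full},\\ |a''|^2&\text{otherwise},\end{cases}
\]
and define
\[
\omega(a)=\big(\omega'(a'),\ \kappa(a),\ \kappa(a)\ell(a''),\ -\ell(a'')^2,\ f(a')g(a'')\big).
\]
The number $\kappa(a)$ determines $|a''|$, whether $a$ is full and, if it is, the vector $a'$.

Let $a_1,\dots,a_k$ be pairwise optimal. We recover this multiset from $k$ and the sum in four steps.

\smallskip
(a) Any pair in $P_{X'}$ with sum $a_i'+a_j'$ extends to a pair in $P_X$ with sum $a_i+a_j$. So $a_1',\dots,a_k'$ is pairwise optimal for $\omega'$, and is determined by induction.

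\smallskip
(b) Put $c_i=d-|a_i'|$ and $h_i=|a_i''|$. For fixed $a_i'$, the successive increments of $\kappa$ are
\[
\gamma_i(h)=\begin{cases}2h-1&\text{if }1\le h<c_i,\\ 2h-1-f(a_i')&\text{if }1\le h=c_i.\end{cases}
\]
They increase with $h$. Moving one unit from $a_i''$ to $a_j''$ cannot lower the cost, so
\begin{equation}\label{eq:marginal}
\gamma_i(h_i)\le\gamma_j(h_j+1)\qquad\text{whenever } h_i\ge1\text{ and }h_j<c_j .
\end{equation}
Hence the numbers $\gamma_i(h)$ with $h\le h_i$ are, as a multiset, the $\sum h_i$ smallest of all the $\gamma_i(h)$. The non-integers among them record the vectors $a_i'$ for which $a_i$ is full and $c_i\ge1$. Members with $c_i=0$ are always full. So the multiset of the $a_i'$ is determined separately for the full and the non-full members.

By \eqref{eq:marginal}, if $a_j$ is not full, then
\begin{equation}\label{eq:sizes}
h_i\le h_j+1\ \text{ for all } i,\qquad\text{and}\qquad h_i<c_j\ \text{ if $a_i$ is not full}.
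\end{equation}
For the second assertion, note that $h_i=h_j+1=c_j$ would give $\gamma_j(h_j+1)<2h_i-1=\gamma_i(h_i)$. The $h_i$ of the non-full members thus differ by at most one, and their sum is known. Therefore the multiset of all $\kappa(a_i)$ is determined.

\smallskip
(c) Regard $a_i''$ as a weakly increasing word in the alphabet $Y$. Number the members by decreasing $\kappa$, breaking ties by increasing $\ell$. Suppose that $i<j$ and that a letter of $a_i''$ exceeds a letter of $a_j''$. Swapping these letters preserves the first two components of the cost of the pair. It lowers the third if $\kappa(a_i)>\kappa(a_j)$, and otherwise it preserves the third and lowers the fourth. This is impossible, so the concatenation $a_1''\cdots a_k''$ is weakly increasing. Hence the sequence of the $(\kappa(a_i),a_i'')$ is determined. This recovers the full members, as well as the multiset of the $a_i''$ for the non-full members.

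\smallskip
(d) Let $a_i$ and $a_j$ be non-full. By \eqref{eq:sizes}, so are $(a_i',a_j'')$ and $(a_j',a_i'')$. Passing to this pair preserves the first four components of the cost, and therefore
\begin{equation}\label{eq:opposite}
\big(f(a_i')-f(a_j')\big)\big(g(a_i'')-g(a_j'')\big)\le0 .
\end{equation}
So the non-full members arise by matching two known multisets in opposite orders. This proves (i).

\smallskip
Now let $\{a,b\}$ be optimal. By (a), the induction hypothesis applies to $\{a',b'\}$. By (c), the supports of $a''$ and $b''$ share at most one element, which gives (ii).

If neither $a$ nor $b$ is full, then $|a''|$ and $|b''|$ differ by at most one. By \eqref{eq:opposite}, the numbers $\sigma(a')-\sigma(b')$ and $\sigma(a'')-\sigma(b'')$ have non-positive product, and both lie in $[-q,q]$. This gives (iii).

Finally, let $a$ be full. If one of $a',b'$ is full, we may assume by symmetry that it is $a'$. Then $a''=0$, and (iv) is inherited because $\sigma(b'')\le|b''|$. Otherwise (iii) applies to $\{a',b'\}$, so $|\sigma(a)-\sigma(b)|\le2q$. Moreover, either $b$ is full, or $d-|b|=|a|-|b|\le(m-1)+1$ by \eqref{eq:sizes}. This gives (iv).
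\end{proof}

From now on $q=\lceil\sqrt{n+1}\,\rceil$, and we apply Proposition \ref{prop:cost} to $X=\{0,\dots,n\}$ with $m=q$. An optimal pair $\{a,b\}$ in $\cM_{n,d}$ then satisfies
\begin{equation}\label{eq:balanced}
|\supp(a)\cap\supp(b)|\le q,\qquad|\sigma(a)-\sigma(b)|\le3q .
\end{equation}
We order the monomials of $S$ by degree, then by total cost, and then by any fixed term order. A pair of atoms $\{a,b\}$ is \emph{standard} if $w_aw_b\notin\ini(I)$, that is, if it is the smallest factorization of $a+b$. It is \emph{$t$-wide} if $\sigma(a+b)\ge2s-t$.

\begin{lemma}\label{lem:wide}
\begin{enumerate}[(i)]
\item Every standard pair is optimal or $4q$-wide.
\item If three atoms are pairwise standard but not pairwise optimal, then their sum $\lambda$ has $\sigma(\lambda)\ge3s-12q$.
\item Suppose that among four atoms every pair is standard or $12q$-wide, and some pair is $12q$-wide. Then their sum $\lambda$ has $\sigma(\lambda)\ge4s-72q$.
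\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a standard pair is not optimal, then the optimal pair with the same sum has a member that is not an atom. By \eqref{eq:balanced}, the support of this sum has more than $s+(s-3q)-q$ elements.

For the other parts, put $\delta_a=s-\sigma(a)\ge0$ and $o_{ab}=|\supp(a)\cap\supp(b)|$. A pair is $t$-wide exactly when $\delta_a+\delta_b+o_{ab}\le t$. For $k$ atoms with sum $\lambda$, inclusion--exclusion gives
\[
ks-\sigma(\lambda)\le\sum_a\delta_a+\sum_{\{a,b\}}o_{ab}.
\]

(ii) Name the atoms $a,b,c$ so that $\{a,b\}$ is $4q$-wide and $\delta_a\le2q$. By (i), all overlaps are at most $4q$. If $\{a,c\}$ or $\{b,c\}$ is $4q$-wide, then $\delta_c+o_{ac}+o_{bc}\le8q$. Otherwise both are optimal, and $\delta_c+o_{ac}+o_{bc}\le(\delta_a+3q)+2q\le7q$. The total is at most $12q$.

(iii) Put $t=12q$. Every pair is optimal or $t$-wide. Name the atoms $a,b,c,e$ so that $\{a,b\}$ is $t$-wide and $\delta_a\le6q$. Then $\delta_c+o_{ac}\le\max\{t,\delta_a+4q\}=t$, and likewise for $e$. Each of $o_{bc},o_{be},o_{ce}$ is at most $t$. The total is at most $6t$.
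\end{proof}

\begin{theorem}\label{thm:GB}
If $n+1<3s-12\lceil\sqrt{n+1}\,\rceil$, then the defining ideal of $\PV(n,d,s)$ has a quadratic Gr\"obner basis.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:wide}(ii), a pairwise standard multiset of at least three atoms is pairwise optimal. By Proposition \ref{prop:cost}(i), every vector therefore has at most one pairwise standard factorization. So the monomials outside the ideal generated by $\ini(I)_2$ are linearly independent modulo $I$, and this ideal equals $\ini(I)$.
\end{proof}

\subsection{From quadratic to Koszul}
When $n$ is close to $3s$, our initial ideal may have cubic generators. We control them in the quadratic dual. In Lemma \ref{lem:flag} and Proposition \ref{prop:criterion}, $\Omega$ is an arbitrary subset of $\cM_{n,d}$.

Let $\TT=\kk\langle y_a:a\in\Omega\rangle$ be the free associative algebra. The \emph{content} of a word is the multiset of its indices. This defines a grading of $\TT$ that refines the $\NN^{n+1}$-grading. We make $\TT$ a graded bialgebra by giving each $y_a$ degree one and putting $\Delta(y_a)=y_a\otimes1+1\otimes y_a$, with the usual sign rule. The map $\Delta$ preserves content. A two-sided ideal $K\subseteq\TT_{\ge2}$ is a \emph{bi-ideal} if $\Delta(K)\subseteq K\otimes\TT+\TT\otimes K$. The next lemma is a variant of the Mayer--Vietoris argument for amalgamated products.

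\begin{lemma}\label{lem:flag}
Let $a,b\in\Omega$, possibly equal. Let $K$ be a bi-ideal generated by content-homogeneous elements whose contents do not contain the pair $\{a,b\}$, and let $C=\TT/K$. Then $\Tor^C_i(\kk,\kk)_u=0$ for all $i$ and all contents $u$ containing $\{a,b\}$.
\end{lemma}

\begin{proof}
For $c\in\Omega$, let $C^c\subseteq C$ be the subalgebra generated by the variables other than $y_c$. It is a sub-bialgebra. By Proposition \ref{prop:quoted}(iii), every left $C^c$-module $L$ satisfies
\begin{equation}\label{eq:basechange}
\Tor^C(\kk,C\otimes_{C^c}L)\cong\Tor^{C^c}(\kk,L).
\end{equation}
By the same freeness, the left ideal $J=\sum_{c\ne a}Cy_c$ is isomorphic to $C\otimes_{C^a}(C^a)_+$. So $\Tor^C(\kk,J)$ lives in contents without $a$.

Write each generator of $K$ as $F=\sum_cF_cy_c$. As a left $C$-module, $C_+$ is presented by the generators $y_c$ and the relations $\sum_cF_cy_c$. Hence $C_+/J$ is isomorphic to $C/\sum_FCF_a$, with contents shifted by $\{a\}$. By hypothesis each $F_a$ lies in $C^b$. So this quotient is $C\otimes_{C^b}L$ with $L=C^b/\sum_FC^bF_a$. By \eqref{eq:basechange}, $\Tor^C(\kk,C_+/J)$ lives in contents $\{a\}+v$ with $b\notin v$.

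No content of either kind contains $\{a,b\}$. The long exact sequence and the isomorphism $\Tor^C_{i+1}(\kk,\kk)\cong\Tor^C_i(\kk,C_+)$ finish the proof.
\end{proof}

Fix a term order on $S$, and define standard pairs as before. A vector $\lambda$ with $|\lambda|=3d$ is \emph{ambiguous} if it has at least two pairwise standard factorizations. A pair is \emph{critical} if it is contained in some factorization, pairwise standard or not, of an ambiguous vector.

\begin{proposition}\label{prop:criterion}
Suppose that $A=\kk[\Omega]$ is quadratic. Suppose also that there is no multiset of four elements of $\Omega$ in which every pair is standard or critical and at least one pair is critical. Then $A$ is Koszul.
\end{proposition}

\begin{proof}
The quadratic dual is $U=A^!=\TT/\cR$, where $\cR$ is generated by the elements
\[
\sum_{(a,b)\in\Omega^2,\ a+b=\mu}y_ay_b,\qquad\mu\in\Omega+\Omega .
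\]
They are primitive, so $\cR$ is a bi-ideal. We prove that $U$ is Koszul.

\smallskip
\noindent\underline{Step 1:} \emph{degeneration.}
Order contents as monomials of $S$. The initial form of a non-zero homogeneous element is its non-zero component of smallest content. Let $K$ be the span of the initial forms of elements of $\cR$. It is a content-graded ideal with the same $\NN^{n+1}$-graded Hilbert function as $\cR$. In a tensor power of $\TT$, the initial forms of the subspace $\sum\TT\otimes\dots\otimes\cR\otimes\dots\otimes\TT$ span $\sum\TT\otimes\dots\otimes K\otimes\dots\otimes\TT$, because one inclusion is clear and the dimensions agree in each degree.

This has two consequences. First, $K$ is a bi-ideal, since $\Delta$ preserves content. Second, in each degree $j$ the normalized bar complex of $U$ has a finite filtration whose associated graded complex is that of $\overline U=\TT/K$. So there is a spectral sequence
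\begin{equation}\label{eq:ss}
\Tor^{\overline U}_i(\kk,\kk)_j\ \Longrightarrow\ \Tor^U_i(\kk,\kk)_j ,
\end{equation}
whose differentials preserve $j$ and lower $i$ by one.

\smallskip
\noindent\underline{Step 2:} \emph{degrees two and three.}
Let $A'=S/(\ini(I)_2)$. The space $K_2$ has one basis element for each standard pair $\{a,b\}$, namely $y_ay_b+y_by_a$ if $a\ne b$ and $y_a^2$ if $a=b$. So $U'=\TT/(K_2)$ is the quadratic dual of $A'$. It is Koszul by Proposition \ref{prop:quoted}.

For a quadratic algebra with generating space $W$ and relation space $Q\subseteq W\otimes W$, consider the map $(Q\otimes W)\oplus(W\otimes Q)\to W^{\otimes3}$. Its cokernel is the cubic part of the algebra, and its kernel is dual to the cubic part of the quadratic dual. Since $A$ and $A'$ have the same multigraded dimensions in degrees at most two, we get
\[
\dim U'_\lambda-\dim U_\lambda=\dim A'_\lambda-\dim A_\lambda\qquad\text{for }|\lambda|=3d.
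\]
The right side vanishes unless $\lambda$ is ambiguous. Hence the bi-ideal $K'$ generated by $K_2+K_3$ is generated by elements whose contents are standard pairs or factorizations of ambiguous vectors.

\smallskip
\noindent\underline{Step 3:} \emph{the homology of $C=\TT/K'$.}
Let $u$ be a content of cardinality $j\ge4$. If $u$ contains a pair that is neither standard nor critical, then $\Tor^C(\kk,\kk)_u=0$ by Lemma \ref{lem:flag}. Otherwise, by hypothesis, $u$ contains no critical pair, and hence no factorization of an ambiguous vector. Then $C$ and the Koszul algebra $U'$ agree in all contents contained in $u$, so their bar complexes agree in content $u$. We conclude that
\begin{equation}\label{eq:diag}
\Tor^C_i(\kk,\kk)_j=0\qquad\text{for } j\ge4\text{ and } i\ne j .
\end{equation}

\smallskip
\noindent\underline{Step 4:} \emph{$K=K'$.}
Let $j\ge4$, and assume that the two ideals agree in degrees less than $j$. In degree $j$, the terms of the bar complex with at least two tensor factors, and the maps between them, involve only components of degree less than $j$. So $\Tor_3^{\overline U}(\kk,\kk)_j=\Tor^C_3(\kk,\kk)_j=0$. Also $\Tor_1^{\overline U}(\kk,\kk)_j=0$. Therefore $\Tor_2^{\overline U}(\kk,\kk)_j$ survives in \eqref{eq:ss}, and it must vanish because $U$ is quadratic. Thus $K$ has no minimal generator of degree $j$, and $K_j=K'_j$.

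\smallskip
Now $\overline U=C$. By \eqref{eq:ss} and \eqref{eq:diag}, $\Tor^U_i(\kk,\kk)_j=0$ for $i\ne j$ and $j\ge4$. For $j\le3$ this holds for every quadratic algebra. So $U$ is Koszul, and so is $A$.
\end{proof}

\begin{theorem}\label{thm:Koszul}
If $n+1<4s-72\lceil\sqrt{n+1}\,\rceil$, then $\PV(n,d,s)$ is Koszul if and only if it is quadratic.
\end{theorem}

\begin{proof}
Koszul algebras are quadratic. For the converse we use the term order of the previous subsection. An ambiguous vector $\lambda$ has two pairwise standard factorizations, and at most one of them is pairwise optimal. So $\sigma(\lambda)\ge3s-12q$ by Lemma \ref{lem:wide}(ii). Removing an atom removes at most $s$ elements from the support, and hence every critical pair is $12q$-wide. By Lemma \ref{lem:wide}(iii), a multiset of four atoms as in Proposition \ref{prop:criterion} would need at least $4s-72q>n+1$ variables. So that proposition applies.
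\end{proof}

\begin{corollary}\label{cor:final}
Let $s\ge16000$. Then $\PV(n,d,s)$ is Koszul for every $d$ when $n\le3s-3$. Moreover, for $d\ge s+12$ and any $n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\PV(n,d,s)$ is Koszul.
\item $\PV(n,d,s)$ is quadratic.
\item Either $n\le3s-3$, or $n=3s-2$ and $d\le2s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $s\ge16000$ we have $72(\sqrt{3s}+1)\le s$. So Theorem \ref{thm:Koszul} applies to all $n\le3s-2$. Combine it with Theorems \ref{thm:main} and \ref{thm:classification}.
\end{proof}

\section{Open problems and conjectures}\label{sec:open}

Our results do not decide the following questions.

\begin{enumerate}
\item For which $n\ge3s-1$ is $\PV(n,d,s)$ quadratic when $s\ge3$ and $s+2\le d\le\min\{d_s,s+11\}$? Some restriction on $d$ is needed in Theorem \ref{thm:classification}, as the case $d=s+1$ shows.
\item Can the term $12\lceil\sqrt{n+1}\,\rceil$ in Theorem \ref{thm:GB} be replaced by a constant?
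\item Is $\PV(2,d,2)$ Koszul for every $d$?
\end{enumerate}

The restriction on $s$ in Corollary \ref{cor:final} comes only from the error terms in \eqref{eq:balanced}, and we have not optimized the constant. We expect that the restriction can be removed, but we have no proof.

\begin{conjecture}
For every $s\ge3$, every $d$ and every $n\le3s-3$, the algebra $\PV(n,d,s)$ is Koszul.
\end{conjecture}

\end{document}
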